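\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathcal{P}}

\title{Perfect matching entropy of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em perfect matching entropy} of a graph of even order $n$ is $\frac1n$ times the logarithm of its number of perfect matchings. This quantity need not converge along locally convergent sequences of regular graphs, but Csikv\'ari showed that it does for vertex-transitive bipartite graphs. In this paper, we prove convergence for all connected vertex-transitive graphs, with an explicit rate. The proof rests on a quantitative form of the factor-criticality of such graphs: an interval of length $\ell$ contains at most $22n\sqrt{\ell}+2$ zeros of the matching polynomial, whatever the degree. It follows also that a connected vertex-transitive graph of even order $n$ and degree $d$ has $(d/e)^{n/2}d^{O(n/d)}$ perfect matchings.
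\end{abstract}

\section{Introduction}

All graphs in this paper are simple and have bounded degrees. They may be infinite unless we say otherwise. For a finite graph $G$ of order $n$, let $m_k(G)$ be the number of matchings with $k$ edges and let $M(G)$ be the number of maximum matchings. The {\em entropy} of $G$ is
$$h(G)=\frac1n\log M(G).$$
The {\em matching polynomial} of $G$ is $\mu(G,z)=\sum_k(-1)^km_k(G)z^{n-2k}$. Heilmann and Lieb \cite{HL} proved that its zeros are real, and the uniform distribution $\nu_G$ on them is the {\em matching measure} of $G$. The product of the absolute values of the nonzero zeros is $M(G)$.

A graph is {\em vertex-transitive} if its automorphism group has a single orbit on the vertices. By the Gallai--Edmonds structure theorem, a finite connected vertex-transitive graph has a perfect matching if its order is even and is factor-critical if its order is odd \cite{LP}. Thus $M(G)$ counts perfect or near-perfect matchings. Sun and Zhang \cite{SZ} went further and showed that the non-bipartite ones of even order and degree at least 5 are 4-factor-critical. These are results on the existence of perfect matchings, and our concern is their number.

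In a vertex-transitive graph all rooted balls of a given radius $r$ are isomorphic. We write $\beta(r)$ for their order. A sequence of such graphs is {\em locally convergent} (or Benjamini--Schramm convergent) if for every $r$ the balls of radius $r$ are eventually isomorphic. The notion extends to arbitrary graphs by sampling a random ball. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} showed that the normalized logarithm of the number of all matchings converges along every locally convergent sequence, while the entropy need not converge even for $d$-regular bipartite graphs. Transitivity repairs this in the bipartite case.

\begin{thm}[\cite{Cs}]\label{bip} The entropy converges along every locally convergent sequence of finite vertex-transitive bipartite graphs.
\end{thm}

This leaves the following problem: is the same true of connected vertex-transitive graphs that are not bipartite?

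Since $h(G)=\int\log|t|\,d\nu_G(t)$ when $G$ has a perfect matching, the problem is to control the zeros near $0$. The proof of Theorem \ref{bip} does this through an identity whose terms all have the same sign when $G$ is bipartite, and odd cycles destroy this property. Several weaker results hold without bipartiteness. Kenyon, Randall and Sinclair \cite{KRS} bounded $m_{n/2-1}/m_{n/2}$ by a polynomial in $n$, which keeps every zero at distance $n^{-O(1)}$ from $0$. Ku and Chen \cite{KC} proved that all zeros are simple. The matching measure is also defined for infinite vertex-transitive graphs (see Section 2). Ab\'ert, Csikv\'ari and Hubai \cite{ACH} showed that it has no atoms for Euclidean lattices, and Bencs and M\'esz\'aros \cite{BM} extended this to every infinite connected vertex-transitive graph. Together these results determine $\log M(G)$ only up to an error $o(n\log n)$, whereas $o(n)$ is required. To our knowledge the problem has remained open.

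We answer it in the affirmative. For an infinite connected vertex-transitive graph $G$, put $h(G)=\int\log|t|\,d\nu_G(t)$. The integral will be shown to be finite. Throughout, $C$ denotes an absolute constant, which may change from line to line.

\begin{thm}\label{main} Let $G$ and $G'$ be connected vertex-transitive graphs of degree $d\geq2$, finite or infinite, whose balls of radius $R\geq2$ are isomorphic. Then
$$|h(G)-h(G')|\leq Cd^{1/4}\sqrt{\frac{\log R}{R}}.$$
In particular, the entropy converges along every locally convergent sequence of finite connected vertex-transitive graphs.
\end{thm}

For example, take a Cayley graph of an infinite group and any sequence of finite quotients that agree with it on larger and larger balls. Then the exponential growth rate of the number of perfect matchings of the quotients of even order exists and does not depend on the sequence. This covers the dimer model with periodic boundary conditions on the face-centred cubic lattice, which is neither planar nor bipartite. If instead the girth tends to infinity, the limit is $\frac12\log\big((d-1)^{d-1}/d^{d-2}\big)$. This is the value of the integral for the $d$-regular tree \cite{ACFK}, and it is the exponent in Schrijver's bound for bipartite graphs \cite{Sch}.

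Theorem \ref{main} follows from an estimate that is valid along the whole real line and does not involve the degree. Let
$$g_G(z)=\int\frac{d\nu_G(t)}{z-t}.$$
When $G$ is infinite, we read $1/n$ as $0$.

\begin{thm}\label{zeros} Let $G$ be a connected vertex-transitive graph of order $n\leq\infty$ and degree at least $2$, and let $r\geq0$ be an integer.\\
(a) If $\im z=\eta>0$, then $|g_G(z)|\leq\dfrac{1}{\eta\beta(r)}+20r$.\\
(b) Every interval $I$ of length $\ell>0$ satisfies $\nu_G(I)\leq2/\beta(r)+20r\ell$. In particular, $\nu_G(I)\leq22\sqrt{\ell}+2/n$.\\
(c) If $G$ is finite and has diameter $D$, then the zeros of $\mu(G,z)$ are simple, and any two of them differ by at least $1/(40nD)$.
\end{thm}

Parts (b) and (c) are quantitative forms of the theorems of \cite{ACH,BM} and \cite{KC}. The exponent $\frac12$ in (b) is attained by the two-way infinite path, whose matching measure is the arcsine law, and cycles attain the order of the bound in (c). With other choices of $r$, part (b) gives $\nu_G(I)=O(\ell^{k/(k+1)})$ for $\mathbb{Z}^k$ and $\nu_G(I)=O(\ell\log(1/\ell))$ for graphs of exponential growth, as $\ell\to0$. We do not prove that $\nu_G$ is absolutely continuous.

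Because the constants do not depend on the degree, we can also count the perfect matchings of graphs of large degree.

\begin{thm}\label{dense} Every finite connected vertex-transitive graph $G$ of degree $d\geq2$ satisfies
$$\Big|h(G)-\frac12\log\frac de\Big|\leq C\,\frac{\log d}{d}.$$
\end{thm}

The graph $K_{d,d}$ shows that the error term has the right order. For even order, the upper bound on $h(G)$ follows from the Kahn--Lov\'asz theorem (see \cite{AF}), and for bipartite graphs the lower bound follows from \cite{Sch}. What we add is the lower bound for non-bipartite graphs.

Our strategy loosely resembles that of Sun and Zhang \cite{SZ}: assume that an obstruction exists, show that transitivity turns it into a block of imprimitivity, and then count. Their obstructions are Tutte sets and their blocks are atoms of restricted edge-cuts. Here the obstruction is a large value of $|g_G(z)|$, and the block is an approximate one. In Gallai's lemma, two vertices of one factor-critical component are never both missed by a maximum matching. We show that a numerical version of this relation holds on every edge and is nearly transitive, so that it holds throughout a ball of radius proportional to $|g_G(z)|$. An identity of Heilmann and Lieb then bounds the size of that ball. The transfer of Gallai's lemma to arbitrary zeros of the matching polynomial is due to Godsil \cite{God2} and Ku and Chen \cite{KC}, and Spier \cite{Sp} studied it through the same ratios of matching polynomials that we use.

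Section 2 collects the identities that we need. Theorem \ref{zeros} is proved in Section 3, and Theorems \ref{main} and \ref{dense} are deduced from it in Section 4.

\section{Preliminaries}

Let $G$ be a finite graph, and assign a variable $z_v$ to each vertex $v$. Set
$$\mu(G)=\sum_{F}(-1)^{|F|}\prod_{v\notin V(F)}z_v,$$
where $F$ runs over the matchings of $G$. The graph with no vertices has $\mu=1$. Giving every variable the value $z$ yields $\mu(G,z)$. The polynomial $\mu(G)$ is affine in each variable, with $\partial\mu(G)/\partial z_v=\mu(G-v)$. Sorting the matchings according to how they cover a vertex $u$ gives
\begin{equation}\label{rec}
\mu(G)=z_u\,\mu(G-u)-\sum_{w\sim u}\mu(G-u-w),
\end{equation}
where $w\sim u$ means that $w$ is adjacent to $u$.

Denote by $\PP(u,v)$ the set of paths from $u$ to $v$ in $G$. The set $\PP(u,u)$ consists of the path with the single vertex $u$. For a path $P$, the graph $G-P$ is obtained by deleting the vertices of $P$. The next lemma is due to Heilmann and Lieb. We need it with unequal variables, so we include the short proof.

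\begin{Lemma}[\cite{HL}]\label{HL} Let $G$ be a finite graph, let the $z_v$ be complex numbers, and let $u\in V(G)$.\\
(a) $\displaystyle\im\big(\mu(G)\,\overline{\mu(G-u)}\big)=\sum_{v\in V(G)}\im z_v\sum_{P\in\PP(u,v)}|\mu(G-P)|^2$.\\
(b) If $v\neq u$, then $\displaystyle\mu(G-u)\mu(G-v)-\mu(G)\mu(G-u-v)=\sum_{P\in\PP(u,v)}\mu(G-P)^2$.\\
(c) If $\im z_v>0$ for every $v$, then $\mu(G)\neq0$.
\end{Lemma}
\begin{proof} We use induction on the order of $G$.

(a) Multiply (\ref{rec}) by $\overline{\mu(G-u)}$ and take imaginary parts. The left side of (a) becomes
$$\im z_u\,|\mu(G-u)|^2+\sum_{w\sim u}\im\big(\mu(G-u)\,\overline{\mu(G-u-w)}\big).$$
By the induction hypothesis for $G-u$, the term indexed by $w$ accounts for the paths that begin with the edge $uw$.

(b) Write $\Delta_G(u,v)$ for the left side. Expanding $\mu(G)$ and $\mu(G-v)$ at $u$ by (\ref{rec}), we get
$$\Delta_G(u,v)=\sum_{w\sim u,\ w\neq v}\Delta_{G-u}(w,v)+\varepsilon\,\mu(G-u-v)^2,$$
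where $\varepsilon=1$ if $u\sim v$ and $\varepsilon=0$ otherwise. Now apply the induction hypothesis.

(c) By induction $\mu(G-u)\neq0$, so the right side of (a) is positive.
\end{proof}

Now let $G$ be a finite or infinite graph with degrees at most $d$, where $d\geq2$. The {\em path tree} of $G$ at $u$ has as its vertices the finite paths of $G$ starting at $u$. Two paths are adjacent if one extends the other by one edge, and the root is the one-vertex path. Let $\nu_{G,u}$ be the spectral measure of the adjacency operator of this tree at the root. Its $j$-th moment is the number of closed walks of length $j$ from the root. Hence $\nu_{G,u}$ is a probability measure, symmetric about $0$, whose moments of order at most $2R$ depend only on the ball of radius $R$ about $u$. It is supported in $[-2\sqrt d,2\sqrt d]$, since the tree has degrees at most $d$.

\begin{thm}[\cite{God1}]\label{tree} If $G$ is finite and $\im z>0$, then
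$$\frac{\mu(G-u,z)}{\mu(G,z)}=\int\frac{d\nu_{G,u}(t)}{z-t}.$$
\end{thm}

If $G$ is vertex-transitive, then $\nu_{G,u}$ does not depend on $u$. For finite $G$ it equals $\nu_G$, because $\sum_u\mu(G-u,z)$ is the derivative of $\mu(G,z)$. For infinite $G$ we take it as the definition of $\nu_G$, as in \cite{ACH,BM}.

\section{Matching zeros of vertex-transitive graphs}

In this section, $z$ is a complex number with $\im z=\eta>0$. All variables $z_v$ take the value $z$ unless we say otherwise. For a finite graph $G$ and $S\subseteq V(G)$, set
$$K_S=\frac{\mu(G-S)}{\mu(G)},\qquad W(u,v)=\sum_{P\in\PP(u,v)}|K_{V(P)}|^2.$$
These are defined by Lemma \ref{HL}(c). We abbreviate $K_{\{u\}}$, $K_{\{u,v\}}$, $K_{V(P)}$ and $K_{V(P)\cup\{v\}}$ to $K_u$, $K_{uv}$, $K_P$ and $K_{P+v}$, and similarly for three vertices. The first lemma does not use transitivity.

\begin{Lemma}\label{ineq} Let $G$ be a finite graph, and let $u$, $v$, $w$ be distinct vertices.\\
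(a) $W(u,u)=|K_u|^2$ and $\sum_{y\in V(G)}W(u,y)\leq|K_u|/\eta$.\\
(b) $|K_uK_v-K_{uv}|\leq W(u,v)$. If $u\sim v$, then also $|K_{uv}|^2\leq W(u,v)$.\\
(c) $\tau W(u,v)\leq|K_u+i\tau K_{uv}|\cdot|1+i\tau K_v|$ for every $\tau>0$.\\
(d) If $v\sim w$, then
\begin{align*}
\big|K_v(K_wK_{uv}+K_uK_{vw}&-K_vK_{uw})-K_{uv}K_{vw}\big|\\
&\leq W(u,v)+|K_v|\big(W(u,v)+W(u,w)\big).
\end{align*}
\end{Lemma}
\begin{proof} (a) The first assertion is the definition. Dividing Lemma \ref{HL}(a) by $|\mu(G)|^2$ gives $\eta\sum_yW(u,y)=-\im K_u$, which proves the second.

(b) Dividing Lemma \ref{HL}(b) by $\mu(G)^2$ gives $K_uK_v-K_{uv}=\sum_{P\in\PP(u,v)}K_P^2$. If $u\sim v$, then the edge $uv$ is a path, and it contributes $|K_{uv}|^2$ to $W(u,v)$.

(c) Apply Lemma \ref{HL}(a) after changing the single variable $z_v$ to $z+i\tau$. This replaces $\mu(G)$ by $\mu(G)(1+i\tau K_v)$ and $\mu(G-u)$ by $\mu(G)(K_u+i\tau K_{uv})$. For $P\in\PP(u,v)$, the polynomial $\mu(G-P)$ does not involve $z_v$ and is unchanged. All terms on the right side of Lemma \ref{HL}(a) are nonnegative, and those indexed by $v$ add up to $(\eta+\tau)|\mu(G)|^2W(u,v)$. This proves (c).

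(d) Let $\mathcal Q$ be the set of paths from $u$ to $w$ that avoid $v$. Take the polynomial identity of Lemma \ref{HL}(b) for the pair $u,w$, differentiate it with respect to $z_v$, and divide by $\mu(G)^2$. We obtain
\begin{equation}\label{diff}
K_wK_{uv}+K_uK_{vw}-K_vK_{uw}-K_{uvw}=2\sum_{P\in\mathcal Q}K_PK_{P+v}.
\end{equation}
The identity for the same pair in the graph $G-v$, divided by $\mu(G)^2$, reads
\begin{equation}\label{del}
K_{uv}K_{vw}-K_vK_{uvw}=\sum_{P\in\mathcal Q}K_{P+v}^2.
\end{equation}
Multiply (\ref{diff}) by $K_v$ and subtract (\ref{del}). The terms containing $K_{uvw}$ cancel, and the expression inside the absolute value in (d) is seen to equal
$$2K_v\sum_{P\in\mathcal Q}K_PK_{P+v}-\sum_{P\in\mathcal Q}K_{P+v}^2.$$
Since $w\sim v$, appending $v$ maps $\mathcal Q$ injectively into $\PP(u,v)$. Thus $\sum_{P\in\mathcal Q}|K_{P+v}|^2\leq W(u,v)$. Also $\sum_{P\in\mathcal Q}|K_P|^2\leq W(u,w)$. Now (d) follows from $2|K_PK_{P+v}|\leq|K_P|^2+|K_{P+v}|^2$.
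\end{proof}

For the remainder of this section, $G$ is a connected vertex-transitive graph of degree at least 2. Put $g=g_G(z)$ and $\gamma=|g|$.

\begin{Lemma}\label{limit} There are complex numbers $K_{uv}=K_{vu}$, for $u\neq v$, and nonnegative numbers $W(u,v)$ such that (a)--(d) of Lemma \ref{ineq} hold with $K_v=g$ for every vertex $v$.
\end{Lemma}
\begin{proof} For finite $G$ this follows from Lemma \ref{ineq} and Theorem \ref{tree}. Let $G$ be infinite, and let $G_N$ be the ball of radius $N$ about a fixed vertex. For each $v$, every moment of $\nu_{G_N,v}$ is eventually equal to the corresponding moment of $\nu_G$, and the supports are uniformly bounded. By Theorem \ref{tree}, the number $K_v$ computed in $G_N$ therefore tends to $g$.

Theorem \ref{tree}, applied to $G_N$ and to $G_N-u$, gives $|K_u|\leq\eta^{-1}$ and $|K_{uv}|\leq\eta^{-2}$. Lemma \ref{ineq}(a) then gives $W(u,v)\leq\eta^{-2}$. So we may pass to a subsequence along which all these countably many numbers converge. The relations (a)--(d) hold for the limits, where for the sum in (a) we use Fatou's lemma.
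\end{proof}

We fix such numbers. When $\gamma$ is large, the inequality $|K_{uv}|\ll\gamma^2$ is our substitute for the statement that $u$ and $v$ lie in one factor-critical component. The next lemma shows that it holds on a large ball.

\begin{Lemma}\label{block} Let $u$ and $v$ be vertices at distance $j$, where $1\leq j\leq\gamma/20$. Then $|K_{uv}|\leq15j\gamma$.
\end{Lemma}
\begin{proof} The hypothesis implies $\gamma\geq20$. Taking $\tau=1/\gamma$ in Lemma \ref{ineq}(c), we find that any two distinct vertices $u$ and $v$ satisfy
\begin{equation}\label{Wup}
W(u,v)\leq2\gamma^2+2|K_{uv}|.
\end{equation}

\vskip 2mm
\textbf{Claim 1.} \emph{If $u\sim v$, then $|K_{uv}|\leq2\gamma$.}
\vskip 2mm

By Lemma \ref{ineq}(b) and (\ref{Wup}), we have $|K_{uv}|(|K_{uv}|-2)\leq2\gamma^2$. If $|K_{uv}|>2\gamma$, the left side exceeds $2\gamma(2\gamma-2)\geq2\gamma^2$, a contradiction.

\vskip 2mm
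\textbf{Claim 2.} \emph{Let $u$, $v$, $w$ be distinct vertices with $v\sim w$ and $|K_{uv}|\leq\gamma^2$. Then $|K_{uw}|\leq|K_{uv}|+15\gamma$.}
\vskip 2mm

Set $a=|K_{uv}|$ and $b=|K_{uw}|$. By (\ref{Wup}), $W(u,v)\leq4\gamma^2$ and $W(u,w)\leq2\gamma^2+2b$. So Lemma \ref{ineq}(d) gives
$$\big|g^2(K_{uv}+K_{vw}-K_{uw})-K_{uv}K_{vw}\big|\leq4\gamma^2+\gamma(6\gamma^2+2b).$$
By Claim 1, $|K_{vw}|\leq2\gamma$, and hence $|K_{uv}K_{vw}|\leq2\gamma^3$. Dividing by $\gamma^2$, we get
\begin{equation}\label{step}
b\leq a+2\gamma+2\gamma+4+6\gamma+\frac{2b}{\gamma}=a+10\gamma+4+\frac{2b}{\gamma}.
\end{equation}
As $\gamma\geq20$ and $a\leq\gamma^2$, this implies $0.9\,b\leq\gamma^2+10\gamma+4\leq1.51\gamma^2$, and so $b\leq2\gamma^2$. Using this in the last term of (\ref{step}) gives $b\leq a+14\gamma+4\leq a+15\gamma$. Claim 2 follows.

\vskip 2mm

Now let $u=v_0,v_1,\dots,v_j=v$ be a shortest path. We show by induction that $|K_{uv_k}|\leq15k\gamma$ for $1\leq k\leq j$. The case $k=1$ follows from Claim 1. If the bound holds for some $k<j$, then $|K_{uv_k}|\leq15j\gamma\leq\gamma^2$, and Claim 2 gives the bound for $k+1$.
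\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}] (a) The inequality is clear if $r=0$ or $\gamma\leq20r$. Assume $r\geq1$ and $\gamma>20r$, and fix a vertex $u$. By Lemmas \ref{ineq}(b) and \ref{block}, each $v\neq u$ within distance $r$ of $u$ satisfies
$$W(u,v)\geq|g^2-K_{uv}|\geq\gamma^2-15r\gamma.$$
The same lower bound holds for $W(u,u)=\gamma^2$. Summing over the ball and using Lemma \ref{ineq}(a), we obtain $\beta(r)(\gamma^2-15r\gamma)\leq\gamma/\eta$. Hence $\gamma\leq1/(\eta\beta(r))+15r$.

(b) Let $E$ be the midpoint of $I$, and take $z=E+i\eta$ with $\eta=\ell/2$. Then
$$\gamma\geq-\im g=\int\frac{\eta\,d\nu_G(t)}{(E-t)^2+\eta^2}\geq\frac{\nu_G(I)}{\ell}.$$
The first assertion now follows from (a). Since $G$ is connected, $\beta(r)\geq\min\{n,r+1\}$. The choice $r=\lfloor\ell^{-1/2}\rfloor$ gives the second assertion.

(c) Consider two of the $n$ zeros, listed with multiplicity. Let $E$ be their midpoint and $\delta\geq0$ their distance. Apply (a) with $z=E+i\eta$ and $r=D$, so that $\beta(r)=n$. For every $\eta>0$ we get
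$$\frac2n\cdot\frac{\eta}{\eta^2+\delta^2/4}\leq-\im g\leq\frac{1}{n\eta}+20D.$$
If $\delta=0$, this fails for small $\eta$. Thus $\delta>0$, and we may take $\eta=\delta$. This gives $\frac{3}{5n\delta}\leq20D$, whence $\delta\geq1/(40nD)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{dense}}

Let $G$ be a connected vertex-transitive graph of order $n\leq\infty$ and degree $d\geq2$. For $x>0$, set
$$p_G(x)=\int\log|t+ix|\,d\nu_G(t).$$
For finite $G$, this is $\frac1n\log\sum_km_k(G)x^{n-2k}$, the free energy of the monomer--dimer model with monomer weight $x$. Since $\nu_G$ is symmetric,
\begin{equation}\label{deriv}
p_G'(x)=\int\frac{x\,d\nu_G(t)}{t^2+x^2}=i\,g_G(ix)=|g_G(ix)|.
\end{equation}

\begin{Lemma}\label{approx} If $G$ is infinite, then $h(G)$ is finite and $|p_G(x)-h(G)|\leq42\sqrt x$ for every $x>0$. If $G$ is finite and $x\geq n^{-3}$, then
$$|p_G(x)-h(G)|\leq C\Big(\sqrt x+\frac{\log n}{n}\Big).$$
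\end{Lemma}
\begin{proof} Use Theorem \ref{zeros}(a) with $z=iy$ and $r=\lfloor y^{-1/2}\rfloor$. Together with (\ref{deriv}) and $\beta(r)\geq\min\{n,r+1\}$, it gives
\begin{equation}\label{pbound}
0\leq p_G'(y)\leq\frac{1}{ny}+\frac{21}{\sqrt y}\qquad(y>0).
\end{equation}

\textbf{Case 1.} $G$ is infinite.

By monotone convergence, $p_G(y)$ tends to $h(G)$ as $y$ decreases to $0$. Integrating (\ref{pbound}) from $0$ to $x$ proves the assertion.

\textbf{Case 2.} $G$ is finite.

Put $x_0=n^{-3}$. If $\theta$ is a nonzero zero of $\mu(G,z)$, then so is $-\theta$, and Theorem \ref{zeros}(c) gives $|\theta|\geq1/(80n^2)$. Therefore
$$0\leq\log|\theta+ix_0|-\log|\theta|\leq\frac{x_0^2}{2\theta^2}\leq\frac{3200}{n^2}.$$
By the same theorem, $0$ has multiplicity at most one as a zero, so its contribution to $p_G(x_0)$ has absolute value at most $(3\log n)/n$. Since $h(G)=\frac1n\sum_{\theta\neq0}\log|\theta|$, it follows that $|p_G(x_0)-h(G)|\leq C(\log n)/n$. Integrating (\ref{pbound}) from $x_0$ to $x$ gives
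$$0\leq p_G(x)-p_G(x_0)\leq\frac{3\log n+\log x}{n}+42\sqrt x.$$
As $(\log x)/n\leq\sqrt x$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If one of the two graphs has diameter less than $R$, then both are equal to their balls of radius $R$, and they are isomorphic. So we may assume that both have order greater than $R$.

Set $L=2\sqrt d$, $s=(\log R)/R$ and $x=L\sinh s$. As $0<s<1$, we have $Ls\leq x\leq2Ls$, and in particular $x\geq1/R$. By Lemma \ref{approx}, both $|p_G(x)-h(G)|$ and $|p_{G'}(x)-h(G')|$ are at most $Cd^{1/4}\sqrt s$.

It remains to compare $p_G(x)$ with $p_{G'}(x)$. Both matching measures are supported in $[-L,L]$. For $t=L\cos\varphi$, we have
$$|t+ix|^2=\frac{L^2}{2}(\cos2\varphi+\cosh2s)=\frac{L^2e^{2s}}{4}\,\big|1+e^{-2s+2i\varphi}\big|^2.$$
Consequently,
$$\log|t+ix|=\log\frac{Le^s}{2}-\sum_{j\geq1}\frac{(-1)^je^{-2js}}{j}\cos2j\varphi.$$
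Here $\cos2j\varphi$ is a polynomial of degree $2j$ in $t$. The moments of $\nu_G$ and $\nu_{G'}$ agree up to order $2R$, so the terms with $j\leq R$ have equal integrals. Hence
$$|p_G(x)-p_{G'}(x)|\leq2\sum_{j>R}\frac{e^{-2js}}{j}\leq\frac{e^{-2Rs}}{Rs}=\frac{1}{R^2\log R}.$$
Adding the three estimates proves the stated inequality.

In a locally convergent sequence the degree is eventually constant. If it is at most $1$, the graphs are eventually isomorphic. Otherwise the inequality shows that their entropies form a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}] Let $\im z=\eta>0$ and $g=g_G(z)$, and fix a vertex $u$. Dividing (\ref{rec}) by $\mu(G)$ gives $\sum_{v\sim u}K_{uv}=zg-1$. By Lemma \ref{ineq}(a) and (b),
$$|dg^2-zg+1|=\Big|\sum_{v\sim u}(g^2-K_{uv})\Big|\leq\frac{|g|}{\eta}.$$
Take $z=iy$ and write $\gamma=p_G'(y)$. By (\ref{deriv}), $g=-i\gamma$, and the inequality becomes
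\begin{equation}\label{semi}
|d\gamma^2+y\gamma-1|\leq\gamma/y.
\end{equation}

Let $\sigma$ be the semicircle law on $[-2\sqrt d,2\sqrt d]$, and let $p_0(y)=\int\log|t+iy|\,d\sigma(t)$. It is standard that $p_0(0)=\frac12\log(d/e)$ and that $\gamma_0=p_0'(y)$ is the positive solution of $d\gamma_0^2+y\gamma_0=1$. Thus (\ref{semi}) says that
$$|\gamma-\gamma_0|\,\big(d(\gamma+\gamma_0)+y\big)\leq\gamma/y.$$
Since $\gamma\leq1/y$, we deduce that $|\gamma-\gamma_0|\leq\min\{1/(dy),\,1/y^3\}$.

The difference $p_G(y)-p_0(y)$ tends to $0$ as $y\to\infty$. So for $x=d^{-2}$,
$$|p_G(x)-p_0(x)|\leq\int_{x}^{\sqrt d}\frac1{d\,y}\,\mathrm{d}y+\int_{\sqrt d}^{\infty}\frac1{y^3}\,\mathrm{d}y=\frac{5\log d+1}{2d}.$$
Next, $\gamma_0\leq d^{-1/2}$ gives $|p_0(x)-p_0(0)|\leq d^{-5/2}$. Finally, $n>d$ implies $x\geq n^{-3}$, so Lemma \ref{approx} gives $|p_G(x)-h(G)|\leq C(\log d)/d$. The theorem follows from these three estimates.
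\end{proof}

\end{document}
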